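\documentclass{amsproc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Phylogenetic invariants for the classical nucleotide models]
{Phylogenetic invariants for the classical nucleotide models: bounded and exponential degree}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the degrees of phylogenetic invariants of the classical models of nucleotide substitution. We prove that on every tree the ideal of the Kimura 2-parameter model is generated in degree 4, and that of Felsenstein's model F81, with any base frequencies, in degree 3. Both are cases of a theorem on hierarchical models with any number of states. For F84, HKY85 and TN93 with unequal purine and pyrimidine frequencies no such bound exists: there are binary trees with $n$ leaves which require equations of degree $2^{n/3-1}$, even set-theoretically.
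\end{abstract}

\maketitle

\section{Introduction}

A model of evolution on a tree $T$ defines an algebraic variety $X_T$, and the polynomials vanishing on it form the ideal $I_T$ of phylogenetic invariants. A basic question about a model is whether invariants of small degree generate $I_T$ however large the tree is.

Most of what is known concerns group-based models, whose varieties are toric \cite{ES, SS}. On binary trees Sturmfels and Sullivant \cite{SS} found generators of degree at most 3 for the Jukes--Cantor model JC69, and at most 4 for the Kimura models K80 and K81, with two and three parameters. They reduced the case of arbitrary trees to claw trees, and conjectured the bound $|G|$ for the general model of an abelian group $G$. This bound was proved scheme-theoretically for K81 by Micha\l{}ek \cite{M13} and for $\Z_3$ by Donten-Bury \cite{DB}, and then for the ideals of the same two models in \cite{MV19, M17}. Every abelian group admits some finite bound \cite{MV17}. According to \cite{MV19}, Jukes--Cantor and K81 were the only four-state models with an ideal-theoretic description on all trees.

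Group-based models give the same frequency to all four nucleotides. The standard models without this restriction are F81, F84, HKY85 and TN93. For fixed frequencies, linear invariants of F81 are studied in \cite{CS}. An algebraic framework for such models is developed in \cite{CHT, CGHKP}, together with equations cutting out the varieties of small trees locally; see also \cite{CH} for computations. For equivariant models the invariants of any tree are assembled from those of claws and from minors of flattenings \cite{AR, DK}, and one might expect the same here.

The aim of this paper is to decide which of these models have invariants of bounded degree. Take a finite set of states with a positive distribution $\pi$, and divide it into classes, the classes into subclasses, and so on, down to single states. The associated \emph{hierarchical model} has one substitution rate for each level of this subdivision. We call a level \emph{balanced} if it splits every class into two parts of equal mass, and \emph{wide} if it splits every class into at least three parts. Thus K80 has two balanced levels, while JC69 and F81 have one wide level. Precise definitions are in section~\ref{s_models}.

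\begin{thm}\label{thm_upper}
Consider a hierarchical model in which every level is balanced or wide. For every tree $T$ the variety $X_T$ is toric and $I_T$ is generated in degree at most $4$. More precisely, the largest degree of a minimal generator is $4$ if some level other than the last one is balanced, at most $2$ if there is just one level and it is balanced, and $3$ otherwise.

In particular, on every tree this degree is $4$ for K80, and $3$ for F81 with any base frequencies.
\end{thm}

The bound depends neither on the number of states nor on the number of levels. The other three models behave in the opposite way. Write $\pi_R=\pi_{\mathsf A}+\pi_{\mathsf G}$ and $\pi_Y=\pi_{\mathsf C}+\pi_{\mathsf T}$. A \emph{cherry} of a binary tree is an inner vertex adjacent to two leaves.

\begin{thm}\label{thm_lower}
Consider F84, HKY85 or TN93 with fixed base frequencies such that $\pi_R\neq\pi_Y$.
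\begin{enumerate}
\item For every $n\geq 6$ divisible by $3$ there is a binary tree $T$ with $n$ leaves such that $X_T$ is not the set of zeroes of polynomials of degree less than $2^{n/3-1}$.
\item For every binary tree $T$ with $c\geq 3$ cherries, $X_T$ is not the set of zeroes of polynomials of degree less than $2^{\sqrt{c-1}-1}$.
\end{enumerate}
\end{thm}

Almost all binary trees with $n$ labelled leaves have about $n/4$ cherries \cite{MS}, so almost all of them require degree $2^{\Omega(\sqrt n)}$. None of this can be seen on claws.

\begin{thm}\label{thm_claw}
Assume that $\pi_R\neq\pi_Y$, $\pi_{\mathsf A}\neq\pi_{\mathsf G}$ and $\pi_{\mathsf C}\neq\pi_{\mathsf T}$. On every claw tree the largest degree of a minimal generator of the ideal is $3$ for F84 and $5$ for TN93.
\end{thm}

Hence the reduction of degree bounds to claw trees, on which the earlier results rest, is false for F84 and TN93.

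Note that Theorem~\ref{thm_lower} concerns the whole projective variety and its homogeneous ideal, as do the results quoted above. The spurious solutions which we construct have coordinate sum zero, and we make no claim about the affine chart in which this sum is 1. We also leave open the case $\pi_R=\pi_Y$, apart from K80, and we do not address the conjecture of \cite{SS} for general groups.

The paper is organized as follows. Section~\ref{s_background} introduces the models and turns Theorems~\ref{thm_upper} and~\ref{thm_claw} into a statement about tables. This statement is proved in sections~\ref{s_same} and~\ref{s_different}. Section~\ref{s_lower}, which relies only on section~\ref{s_models}, contains the proof of Theorem~\ref{thm_lower}.

\section{Background and outline of the proof}\label{s_background}

We work over $\C$. Every tree has at least one inner vertex, and all inner vertices have degree at least 3. The claw $K_{1,r}$ is the tree with $r$ leaves and a single inner vertex.

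\subsection{Phylogenetic models}\label{s_models}
We use the setting of algebraic time-reversible models from \cite{CHT}. Let $\Omega$ be a finite set with a positive probability distribution $\pi$. Let $\cA=\C^\Omega$ be the algebra of functions on $\Omega$, and put $\E f=\sum_\omega \pi_\omega f(\omega)$. A \emph{model} is a decomposition $\cA=\bigoplus_{v\in\Lambda}W_v$, orthogonal for the form $\E(fg)$, in which $W_0$ consists of the constants. The elements of $\Lambda$ are \emph{labels}, and $\Pi_v$ is the projection onto $W_v$.

Attach an operator $M_e=\sum_v\lambda_{e,v}\Pi_v$ to each edge $e$ of $T$, and direct all edges towards an inner vertex, the root. Given a function $f_\ell\in\cA$ at each leaf $\ell$, we pass messages along the edges. The \emph{input} of an edge is $f_\ell$ if it starts at $\ell$, and otherwise it is the product of the messages arriving at its starting vertex. The \emph{message} of $e$ is $M_e$ applied to its input. Applying $\E$ to the product of the messages arriving at the root gives a multilinear form $\Phi$ in the $f_\ell$.

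The operators $M_e$ are self-adjoint, so $\Phi$ does not depend on the root. When they are transition matrices, $\Phi$ is the expectation of $\prod_\ell f_\ell$ under the joint distribution of the states at the leaves. We define $X_T$ as the Zariski closure of the set of all forms $\Phi$ with $\lambda_{e,v}\in\C$. It is a cone, and $I_T$ is its ideal.

\begin{defn}
Let $\cP_0,\ldots,\cP_m$ be partitions of $\Omega$, each strictly refining the previous one, where $\cP_0=\{\Omega\}$ and $\cP_m$ consists of singletons. Let $\cA_j$ be the algebra of functions constant on the classes of $\cP_j$. The \emph{hierarchical model} has labels $0<1<\ldots<m$, and $W_j$ is the orthogonal complement of $\cA_{j-1}$ in $\cA_j$. Level $j$ is the passage from $\cP_{j-1}$ to $\cP_j$.
\end{defn}

We have $\cA_{j-1}W_j=W_j$. If level $j$ is balanced, then $W_j=s_j\cA_{j-1}$ for a function $s_j$ with values $\pm1$.

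\begin{example}\label{ex_models}
Let $\Omega=R\cup Y$, where $R=\{\mathsf A,\mathsf G\}$ and $Y=\{\mathsf C,\mathsf T\}$. The hierarchical model with $m=1$ is F81, and the one with $m=2$ and $\cP_1=\{R,Y\}$ is F84. For uniform $\pi$ they become JC69 and K80. The model TN93 arises from F84 by splitting $W_2$ into the lines $W_R$ and $W_Y$ of functions supported on $R$ and on $Y$.

In HKY85 the rate of substitution to a state $\omega$ is $\alpha\pi_\omega$ inside $R$ or $Y$, and $\beta\pi_\omega$ between them. The rate matrix acts on $W_0$, $W_1$, $W_R$, $W_Y$ by
$$0,\qquad -\beta,\qquad -(\pi_R\alpha+\pi_Y\beta),\qquad -(\pi_Y\alpha+\pi_R\beta).$$
Here $X_T$ is the closure of the cone over the resulting distributions, a subvariety of the variety of TN93. The edge lengths and the ratio $\alpha/\beta$ are free parameters. It will not matter whether the ratio is common to all edges.
\end{example}

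\subsection{Combinatorial description of phylogenetic invariants}
Let $\Lambda$ be a finite poset with least element $0$, in which the elements below any given one form a chain. Suppose that each nonzero label is declared either \emph{even} or \emph{free}.

\begin{defn}
A \emph{flow} on $K_{1,r}$ is a sequence in $\Lambda^r$ having a largest entry $v$, called its \emph{top}, and satisfying the following: if $v\neq0$, then $v$ occurs at least twice, and if $v$ is even, then it occurs an even number of times. A flow on $T$ is a labelling of the edges which is a flow around every inner vertex.
\end{defn}

The \emph{toric variety of flows} has a coordinate $x_F$ for each flow $F$ on $T$ and is parametrized by $x_F=\prod_e\lambda_{e,F(e)}$.

\begin{prop}\label{prop_toric}
In each of the following cases $X_T$, inside its linear span, is linearly isomorphic to the toric variety of flows.
\begin{enumerate}
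\item The model is as in Theorem~\ref{thm_upper} and $T$ is arbitrary. Balanced levels are even and wide levels are free.
\item The model is as in Theorem~\ref{thm_claw} and $T$ is a claw. All nonzero labels are free. For TN93 the order is $0<1<R$ and $1<Y$, with $R$ and $Y$ incomparable.
\end{enumerate}
\end{prop}

\begin{proof}
Expand $\Phi=\sum_F\bigl(\prod_e\lambda_{e,F(e)}\bigr)\tau_F$ over all labellings $F$, where $\tau_F$ is the form given by $M_e=\Pi_{F(e)}$. We need to show that $\tau_F=0$ unless $F$ is a flow, and that the remaining $\tau_F$ are linearly independent.

Suppose that $F$ is not a flow around some vertex, and take this vertex as the root. If both labels $R$ and $Y$ occur there, the product of the messages is zero. Otherwise there is a largest label $v\neq 0$, which occurs once, or is even and occurs an odd number of times. Then the product lies in $W_v$ and has mean zero. Thus $\tau_F=0$.

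In case (2) the forms $\tau_F$ lie in different summands of $(\cA^*)^{\otimes r}$, so it is enough to see that they are nonzero for flows. This is clear for the zero flow. Let the top $v\neq 0$ occur $s\geq2$ times. At these leaves put the same $\psi\in W_v$, taking $\psi\in W_R$ if $v=2$. Its support consists of two parts, of masses $p\neq q$, on which we may take its values to be $q$ and $-p$. Therefore
$$\E\psi^s=pq\bigl(q^{s-1}+(-1)^sp^{s-1}\bigr)\neq0.$$
At the other leaves put generators of $W_0$ or $W_1$, according to the label. They are nonzero constants on the support of $\psi$, so $\tau_F\neq0$.

In case (1) we first prove a factorization property: \emph{if level $j$ is wide, then every invertible $\chi\in\cA_j$ is a product of two invertible elements of $W_j$.} It is enough to treat one class of $\cP_{j-1}$. Let its parts have masses $p_1,\ldots,p_k$, where $k\geq3$, and put $c_i=p_i^2\chi_i\neq 0$. If we write the values of the first factor as $z_i/p_i$, we need nonzero numbers $z_i$ with $\sum z_i=\sum c_i/z_i=0$. Choose nonzero $z_3,\ldots,z_k$ such that $\sigma=\sum_{i\geq3}z_i$ and $\sigma'=\sum_{i\geq3}c_i/z_i$ are nonzero. The system
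$$z_1+z_2=-\sigma,\qquad c_1z_2+c_2z_1+\sigma' z_1z_2=0$$
reduces to a quadratic equation, so it has a solution. Moreover $z_1z_2\neq0$, since $\sigma\neq0$. This proves the property.

Now fix a flow $F$. Working from the root to the leaves, we choose invertible functions $\varphi_e\in W_{F(e)}$ such that at each inner vertex the product over the incoming edges is the function of the outgoing edge. At the root we pretend that there is an outgoing edge with label $0$ and function $1$. Consider a vertex with outgoing function $\varphi$ and top $j$. If $j=0$ we use constants. Otherwise there are two possibilities.
\begin{itemize}
\item Exactly one incoming edge has label $j$. Then the outgoing one has label $j$ too. Choose any invertible functions of the right labels on the other incoming edges. They lie in $\cA_{j-1}$, so $\varphi$ divided by their product lies in $W_j$.
\item At least two incoming edges have label $j$. Set two of them aside, choose any invertible functions of the right labels on the rest, and let $\chi\in\cA_j$ be $\varphi$ divided by their product. If level $j$ is wide, factor $\chi$ as above. If it is balanced, then $\chi\in\cA_{j-1}$ by parity, and we use $\chi=s_j\cdot(s_j\chi)$.
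\end{itemize}
Evaluate $\Phi$ on the functions chosen for the leaf edges. The input of every edge $e$ is then a multiple of $\varphi_e$, and the value is exactly $\prod_e\lambda_{e,F(e)}$. So this evaluation is $1$ on $\tau_F$ and $0$ on every other $\tau_{F'}$, which gives the independence.
\end{proof}

In particular, on every tree the variety of F81 is linearly isomorphic to that of JC69.

As in \cite{SS, MV17}, we write monomials as \emph{tables}, that is arrays whose rows are flows, taken up to the order of rows. Two arrays are \emph{compatible} if corresponding columns agree as multisets. A \emph{move of degree $d$} replaces at most $d$ rows of a table by a compatible collection of flows. The toric ideal is spanned by the differences of compatible tables \cite[Lem.~4.1]{St}. Hence it is generated in degree at most $d$ if and only if any two compatible tables are connected by moves of degree $d$. All our moves are made of \emph{swaps}, which exchange two entries of one column.

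The next reduction is due to Sturmfels and Sullivant \cite{SS}. We recall the argument.

\begin{prop}\label{prop_claws}
Let $d\geq2$. If moves of degree $d$ connect compatible tables on all claws, then they do so on all trees.
\end{prop}

\begin{proof}
Cut $T$ at an inner edge $e$ into trees $T_1$ and $T_2$, both containing $e$. A move on the $T_1$-parts of some rows preserves their multiset of labels at $e$. So the $T_2$-parts of these rows can be reattached, which gives a move on $T$ of the same degree. By induction we can make the multisets of $T_1$-parts of the two tables equal, and then also the multisets of $T_2$-parts. It remains to permute the $T_2$-parts among rows with the same label at $e$, which takes moves of degree 2.
\end{proof}

Thus the upper bounds in Theorems~\ref{thm_upper} and~\ref{thm_claw} follow from the next statement.

\begin{thm}\label{thm_tables}
Any two compatible tables on $K_{1,r}$ are connected by moves of degree
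\begin{enumerate}
\item $4$, if $\Lambda$ is a chain;
\item $3$, if $\Lambda$ is a chain in which only the largest label may be even;
\item $2$, if $\Lambda=\{0,1\}$ and $1$ is even;
\item $5$, if all nonzero labels are free.
\end{enumerate}
\end{thm}

\subsection{Basic step: changing patterns}

\begin{notn}
A \emph{$v$-row} is a row with top $v$, and $n_v(A)$ is the number of $v$-rows of a table $A$. The entries of a row equal to its top are \emph{leading}, and the others are \emph{loose}. The \emph{pattern} of a row is the set of columns of its leading entries.

When a label $v\neq0$ is fixed, rows with top greater than $v$ are called \emph{higher}. For a column $i$ we use three numbers:
\begin{itemize}
\item $a_i$ is the number of $v$-rows whose pattern contains $i$;
\item $\mu_i$ is the number of entries equal to $v$;
\item $\nu_i$ is the number of entries $\geq v$ minus the number of higher rows.
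\end{itemize}
\end{notn}

Every entry of a higher row is comparable with $v$. In column $i$ the higher rows contain all entries greater than $v$ and exactly $\mu_i-a_i$ entries $v$. Hence they contain $a_i-\nu_i$ entries less than $v$. In particular $\nu\leq a\leq\mu$ coordinatewise.

\begin{lem}\label{lem_basic}
Choose $s$ of the $v$-rows and prescribe new patterns for them, of sizes allowed for $v$. Suppose that this would change $a$ to a vector $b$ with $\nu\leq b\leq\mu$. Then the change is realized by a move of degree $s+\sum_i|b_i-a_i|$ which alters no top and no other pattern.
\end{lem}

\begin{proof}
In column $i$ some of the chosen rows have to receive $v$, and some have to give it away in exchange for a smaller entry. Pair as many of them as possible and swap. This leaves $|b_i-a_i|$ rows, all of one kind. If $b_i>a_i$, they swap with entries $v$ of higher rows, of which there are $\mu_i-a_i$. If $b_i<a_i$, they swap with entries less than $v$ of higher rows, of which there are $a_i-\nu_i$. In the higher rows only loose entries change, and they remain loose.
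\end{proof}

Let $v$ be free. We say that a table $A$ is \emph{full at $v$} if $a_i=\min(n_v(A),\mu_i)$ for all $i$. If this fails for some $i$, Lemma~\ref{lem_basic} adds $i$ to a pattern by a move of degree 2. So such moves make any table full at $v$.

\begin{lem}\label{lem_loose}
Compatible tables which have, row by row, the same tops and patterns are connected by moves of degree $2$.
\end{lem}

\begin{proof}
Take a column in which the tables $A$ and $B$ differ. The cells where they differ are loose, and carry the same multiset of labels in both tables. Let $u$ be a maximal label in this multiset. Among these cells choose one, in a row $\rho$, where $B$ has $u$, and one, in a row $\sigma$, where $A$ has $u$. Let $u'$ be the entry of $A$ in the first cell. Both $u$ and $u'$ are below the top of $\rho$, so they are comparable, and $u'<u$ by maximality. Therefore swapping the two entries of $A$ leaves both of them loose. This decreases the number of cells where the tables differ.
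\end{proof}

\subsection{Outline of the argument}
Let $A$ and $B$ be compatible tables on a claw. Moves are reversible, so we may apply them to either table. In section~\ref{s_same} we assume that $n_v(A)=n_v(B)$ for all $v$. We make the patterns agree, one label at a time, and Lemma~\ref{lem_loose} finishes this case. In section~\ref{s_different} we reduce to it by changing the top of one row at a time. There we also check that the bounds are attained.

\section{The same numbers of rows with each top}\label{s_same}

Assume that $n_v(A)=n_v(B)$ for all $v$. Fix $v\neq0$ and put $k=n_v(A)$. The vectors $\mu$ and $\nu$ are the same for both tables. Write $a$ and $a'$ for the vectors counting leading entries $v$ in $A$ and in $B$. We will make the multisets of patterns of $v$-rows equal using only Lemma~\ref{lem_basic}, so that other labels are not disturbed. The moves will have degree 2 if $v$ is free or maximal, and degree 4 otherwise. We denote a $v$-row and its pattern by the same letter.

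\subsection{The case $a=a'$}\label{ss_equal}
Put $\varepsilon=1$ if $v$ is free and $\varepsilon=2$ if it is even. If two patterns in one table satisfy $|q|\geq|p|+2\varepsilon$, transfer $\varepsilon$ elements of $q\setminus p$ from $q$ to $p$. This is a move of degree 2 which preserves $a$ and decreases the sum of squares of the sizes. Eventually the sizes within each table differ by at most $\varepsilon$. They are multiples of $\varepsilon$ with the same sum, so both tables have the same multiset of sizes.

After reordering rows, the incidence matrices of the two families of patterns have equal row sums and equal column sums. By Ryser's theorem \cite{Ry}, any two such $0$--$1$ matrices are connected by exchanges of $2\times2$ submatrices
$\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)\leftrightarrow\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
By Lemma~\ref{lem_basic} each exchange is a move of degree 2.

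If $v$ is maximal, then $a=\mu=a'$. If $v$ is free, we get $a=a'$ by making both tables full at $v$. So for the rest of this section let $v$ be even.

\subsection{The case $a\neq a'$ and $\sum a_i=\sum a'_i$}\label{ss_total}
Choose $i$ and $l$ with $a_i<a'_i$ and $a_l>a'_l$. If some pattern in $A$ contains $l$ but not $i$, replace $l$ by $i$ in it. Otherwise $a_l\leq a_i$, and hence $a'_l<a'_i$. Then some pattern in $B$ contains $i$ but not $l$, and we replace $i$ by $l$ there. In both cases the new vector lies coordinatewise between $a$ and $a'$, so Lemma~\ref{lem_basic} gives a move of degree 3. It decreases $\sum|a_i-a'_i|$, and we eventually reach case~\ref{ss_equal}.

\subsection{The case $\sum a_i\neq\sum a'_i$}
Say $\sum a_i<\sum a'_i$. Both sums are even. We show how to increase the first one by 2, which leads to one of the previous cases.

Put $c_i=\min(k,\mu_i)-a_i$. Then $c_i\geq0$ and $c_i\geq a'_i-a_i$, so $\sum c_i\geq2$. A \emph{gap} is a pair $(p,i)$, where $p$ is a $v$-row of $A$, $i\notin p$ and $c_i>0$. Two distinct gaps $(p,i)$ and $(q,l)$ are \emph{available} if $i\neq l$ or $c_i\geq2$. Column $i$ has at least $c_i$ gaps, so an available pair exists. Filling both of its gaps respects the bound $\mu$.

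If some available pair lies in one row, we fill both gaps by a move of degree 3. Suppose next that an available pair lies in two rows and $p\cup\{i\}\neq q\cup\{l\}$. These two sets have odd size at least 3. Transfer an element of their symmetric difference from the set containing it to the other one. The results are nonempty sets of even size, and they can be made the patterns of the two rows by a move of degree 4.

It remains to treat the situation where every available pair lies in two rows and satisfies $p\cup\{i\}=q\cup\{l\}$. Fix one such pair and call this common set $O$. Every $h$ with $c_h>0$ belongs to $O$, since otherwise $(p,i)$ and $(p,h)$ would be available. Thus $a'_h\leq a_h$ for $h\notin O$. Together with $\sum a_h<\sum a'_h$ this gives
$$k|O|-\sum_{h\in O}a_h+\sum_{h\notin O}a_h\;>\;k|O|-\sum_{h\in O}a'_h+\sum_{h\notin O}a'_h .$$
The two sides are the sums of $|t\triangle O|$ over the $v$-rows $t$ of $A$ and of $B$. All the summands are odd, so $A$ has a $v$-row $t$ with $|t\triangle O|\geq3$. It is different from $p$ and $q$. It contains $i$, for otherwise $(t,i)$ and $(q,l)$ would be available with $t\cup\{i\}\neq O$.

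Choose $h\in t\triangle O$ with $t\neq\{i,h\}$. The patterns $p$ and $t$ differ at both $i$ and $h$. A move of degree 2 replaces them by $O\triangle\{h\}$ and $t'=t\triangle\{i,h\}$, which are nonempty and of even size, and leaves $a$ unchanged. Now $(t',i)$ and $(q,l)$ are available, and $t'\cup\{i\}=t\triangle\{h\}\neq O$. So the move of degree 4 described above applies.

\section{Different numbers of rows with some top}\label{s_different}

\subsection{Creating a row}
In the first lemma one row is allowed not to be a flow. This will be used in section~\ref{ss_branch}.

\begin{lem}\label{lem_free}
Let $v$ be free and let $A$ be an array compatible with a table $B$. Suppose that $A$ has a row $\rho$ with all entries $\leq v$, and that its other rows are flows. Suppose that exactly $k<n_v(B)$ of these other rows are $v$-rows, and that they contain $\min(k,\mu_i)$ entries $v$ in each column $i$. Then swaps with at most two other rows turn $\rho$ into a flow with top $v$, while the other rows remain flows with unchanged tops.
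\end{lem}

\begin{proof}
Let $J=\{i:\mu_i>k\}$. Counting the leading entries in $k+1$ of the $v$-rows of $B$ gives
$$2k+2\leq\sum_i\min(k+1,\mu_i)=|J|+\sum_p|p|,$$
where $p$ runs through the $k$ patterns in $A$. That is, $|J|+\sum_p(|p|-2)\geq2$.

A column in $J$ has an entry $v$ which is either in $\rho$ or loose in a higher row. So $\rho$ can obtain it by at most one swap, and we are done if $|J|\geq2$. Otherwise do this for the columns in $J$, and take the remaining $2-|J|$ entries one after another from patterns of size at least 3. Such a pattern exists at each step by the inequality. It contains a column not yet used, which lies outside $J$, so the entry of $\rho$ in it is less than $v$.
\end{proof}

\begin{lem}\label{lem_even}
Let $v$ be even, and let $A$ and $B$ be compatible tables with $n_v(A)<n_v(B)$. Any row $\rho$ of $A$ with top less than $v$ can be turned into a $v$-row by a move of degree $4$ which changes no other top. If $v$ is maximal, degree $2$ suffices.
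\end{lem}

\begin{proof}
If some $v$-row of $A$ has at least four leading entries, swap two of them into $\rho$. Otherwise all $k=n_v(A)$ patterns have size 2. Since $\sum\mu_i\geq2k+2$, there are at least two loose entries $v$, and in particular $v$ is not maximal. If two of them lie in different columns, swap them into $\rho$.

Suppose that all of them lie in column $i$. Every $v$-row of $B$ has a leading entry outside this column, so $\sum_{h\neq i}a_h=\sum_{h\neq i}\mu_h>k$. Hence some pattern $\{h,l\}$ in $A$ avoids $i$. Swap its entry in column $l$ into $\rho$, and give each of these two rows a loose entry $v$ from column $i$. Their patterns become $\{h,i\}$ and $\{l,i\}$, and four rows are involved.
\end{proof}

\subsection{The labels form a chain}
Let $v$ be the largest label with $n_v(A)\neq n_v(B)$, say $n_v(A)<n_v(B)$. The tables have the same number of rows, so $A$ has a row $\rho$ with top less than $v$. If $v$ is even, apply Lemma~\ref{lem_even}. If $v$ is free, make $A$ full at $v$ and apply Lemma~\ref{lem_free}, which gives a move of degree 3. In either case $n_v(A)$ grows by one and the numbers for greater labels stay the same. Repeating this, we reach the situation of section~\ref{s_same}. This proves parts (1)--(3) of Theorem~\ref{thm_tables}.

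\subsection{All nonzero labels are free}\label{ss_branch}
Put $\delta_u=n_u(A)-n_u(B)$, and suppose that these numbers, whose sum is zero, do not all vanish. Let $z$ be maximal among the labels for which there exist $w,v\geq z$ with $\delta_w>0>\delta_v$, and fix such $w$ and $v$. We will turn a $w$-row $\rho$ of $A$ into a $v$-row, keeping all other tops. This decreases $\sum|\delta_u|$.

Let $z<u\leq w$. By the maximality of $z$, the function $\delta$ is nonnegative on all labels $\geq u$. In particular $v\not\geq u$. Also, $A$ has more rows with top $\geq u$ than $B$ has, and hence more such rows than there are entries $\geq u$ in any column. Therefore:
\begin{itemize}
\item[$(*)$] in every column, some row of $A$ with top $\geq u$ has an entry less than $u$.
\end{itemize}
To \emph{lower} an entry $u$, where $z<u\leq w$, is to swap it with an entry provided by $(*)$. The row receiving $u$ remains a flow with the same top, since its top is free. So does the row giving $u$ away, provided that it retains two leading entries. In that case lowering is a move of degree 2, and $(*)$ continues to hold.

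If $v\neq0$, begin by making $A$ full at $v$. The operations of the next paragraph touch no $v$-row, so they preserve this.

Suppose that $w>z$. Keep two leading entries of $\rho$, and lower its other entries until they are $\leq z$. In each of the two columns of the kept entries use $(*)$, with $u=w$, to find a row with top $\geq w$ and an entry less than $w$. Lower this loose entry until it is $\leq z$. This does not affect $\rho$, which has $w$ in that column. Finally, swap the two entries so prepared with the two entries $w$ of $\rho$. These last two swaps involve $\rho$ and at most two other rows, and after them only $\rho$ may fail to be a flow. If $w=z$, we skip this paragraph.

Now all entries of $\rho$ are $\leq z\leq v$. If $v=0$, then $\rho$ is the zero flow. Otherwise Lemma~\ref{lem_free} turns it into a $v$-row with the help of at most two more rows. Together with the last two swaps, this is a single move of degree 5. The proof of Theorem~\ref{thm_tables} is complete.

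\subsection{The bounds are attained}
We list three pairs of compatible tables on $K_{1,3}$, writing rows as words:
\begin{align*}
\{jj0,\ j0j,\ 0jj\}&\quad\text{and}\quad\{000,\ jjj,\ jjj\},\\
\{jkk,\ jkk,\ 0jj,\ 000\}&\quad\text{and}\quad\{0kk,\ 0kk,\ jj0,\ j0j\},\\
\{1RR,\ R0R,\ RR0,\ YYY,\ YYY\}&\quad\text{and}\quad\{1YY,\ Y0Y,\ YY0,\ RRR,\ RRR\}.
\end{align*}
In the first pair $j$ is free, in the second $j$ is even and $j<k$, and the third pair is for TN93.

In each case no other table is compatible with the two given ones. In the first case there are either two or three $j$-rows, and this determines the table. In the second case two rows end with $kk$. Their first entries are equal, since the other rows contain an even number of entries $j$, and again this determines the table. In the third case the numbers of $R$-rows and $Y$-rows are each 2 or 3. They are not both 2, because $100$ is not a flow, and the two remaining possibilities are those listed.

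The two tables of a pair have no common row. So they give minimal generators of degrees 3, 4 and 5 respectively. On an arbitrary tree, copy the three columns along three edge-disjoint paths from an inner vertex to leaves, and put $0$ on all other edges. Every compatible table has the same form, so the conclusion persists. This finishes the proofs of Theorems~\ref{thm_upper} and~\ref{thm_claw}.

\section{Purines and pyrimidines of unequal mass}\label{s_lower}

Assume now that $\pi_R\neq\pi_Y$. We construct an auxiliary variety whose equations must have large degree, and then find it as a linear section of $X_T$.

Let $\cB=W_0\oplus W_1\simeq\C^2$ be the algebra of functions constant on $R$ and on $Y$. The line $W_1$ is spanned by the invertible element $\psi=(\pi_Y,-\pi_R)$, and
\begin{equation}\label{eq_psi}
\psi^2=\pi_R\pi_Y+(\pi_Y-\pi_R)\psi .
\end{equation}
Let $\iota$ be the automorphism of $\cB$ exchanging the two coordinates. We will use the three-dimensional space of operators
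$$\cK=\{K\in\mathrm{End}(\cB): K1\in\C\psi\}=\{K\in\mathrm{End}(\cB):\E(K1)=0\}.$$

\subsection{A variety with no description in low degree}
Let $S$ be a binary tree with leaves $0,1,\ldots,s$, where $s\geq2$. It has $2s-1$ edges and $s-1$ inner vertices. Direct the edges towards the leaf $0$, and let $e_0$ be the edge ending there. Given operators $K_e\in\mathrm{End}(\cB)$ and functions $f_1,\ldots,f_s\in\cB$, pass messages as in section~\ref{s_models}, and put
$$\Psi_K(f_0,\ldots,f_s)=\E\bigl(f_0\cdot(\text{message of }e_0)\bigr).$$
Let $Z_S$ be the closure of the set of all forms $\Psi_K$. Let $V_S\subseteq Z_S$ be the closure of the set of those for which every $K_e$ lies in $\cK$.

\begin{lem}\label{lem_proper}
We have $V_S\neq Z_S$.
\end{lem}

\begin{proof}
The form $\Psi_K$ is linear in each $K_e$, so $\dim V_S\leq2(2s-1)+1=4s-1$. On the other hand, the cone $Z_S$ contains all distributions of the two-state general Markov model on $S$, since the root distribution can be absorbed into $K_{e_0}$. That model has $1+2(2s-1)$ parameters. By Chang's theorem \cite{Ch}, they are determined by the distribution at the leaves when the root distribution is positive and the transition matrices are positive and close to the identity. Hence $\dim Z_S\geq4s$.
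\end{proof}

\begin{prop}\label{prop_degree}
A polynomial which vanishes on $V_S$ but not on $Z_S$ has degree at least $2^{s-1}$.
\end{prop}

\begin{proof}
The idea is to change coordinates at the inner vertices so that every operator except $K_{e_0}$ is moved into $\cK$. There are two ways to do so at each inner vertex, and each of the $2^{s-1}$ choices leaves a different linear condition on $K_{e_0}$.

Choose $g_x\in\{\mathrm{id},\iota\}$ for every inner vertex $x$, and put $g_x=\mathrm{id}$ for the leaves. Define $h_e\in\cB$ recursively. If $e$ starts at a leaf, then $h_e=1$. If $e$ starts at an inner vertex $x$ with incoming edges $e_1$ and $e_2$, then
$$h_e=\frac{(K_{e_1}h_{e_1})\,(K_{e_2}h_{e_2})}{g_x(\psi^2)} .$$
Write $h(g)=h_{e_0}$. It depends polynomially on the operators $K_e$ with $e\neq e_0$.

We claim that for generic values of these operators all elements $K_eh_e$ with $e\neq e_0$ are invertible for every $g$, and the $2^{s-1}$ vectors $h(g)$ are pairwise non-proportional. These are finitely many open conditions, so it is enough to satisfy each of them somewhere. Let $g\neq g'$, and let $x$ be a vertex closest to the leaf $0$ at which they differ. Put $K_e=\mathrm{id}$ on the path from $x$ to $0$, and $K_e=\Pi_0$ on all other edges. Then all $h_e$ and $K_eh_e$ have positive coordinates, whatever $g$ is. Moreover, $h(g)$ is a positive multiple of $\prod_y g_y(\psi^2)^{-1}$, where $y$ runs through the inner vertices of $S$ on the path. So $h(g)/h(g')$ is a multiple of $\psi^2/\iota(\psi^2)$ or of its inverse. This function is not constant, since $\pi_R\neq\pi_Y$. The claim follows.

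Fix such generic operators and any $K_{e_0}$. We show that
\begin{equation}\label{eq_member}
\E\bigl(K_{e_0}h(g)\bigr)=0\ \text{ for some }g\quad\Longrightarrow\quad\Psi_K\in V_S .
\end{equation}
For an edge $e$ from $x$ to $y$ define a new operator by
$$K'_ef=\psi\cdot g_y\!\left(\frac{K_e(h_e\cdot g_xf)}{K_eh_e}\right)\quad\text{if }e\neq e_0,\qquad K'_{e_0}f=K_{e_0}(h_{e_0}\cdot g_xf).$$
Then $K'_e1=\psi$ for $e\neq e_0$, and $K'_{e_0}1=K_{e_0}h(g)$. So under the hypothesis of \eqref{eq_member} all $K'_e$ lie in $\cK$.

Let $\varphi_e$ and $\varphi'_e$ be the inputs of $e$ computed with $K$ and with $K'$. We check by induction that $\varphi_e=h_e\cdot g_x\varphi'_e$, where $x$ is the starting vertex of $e$. This is clear if $x$ is a leaf. If it holds for the edges $e_1$ and $e_2$ entering $x$, then
$$\varphi'_e=(K'_{e_1}\varphi'_{e_1})(K'_{e_2}\varphi'_{e_2})=\psi^2\cdot g_x\!\left(\frac{\varphi_e}{(K_{e_1}h_{e_1})(K_{e_2}h_{e_2})}\right),$$
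and applying the involution $g_x$ gives $g_x\varphi'_e=\varphi_e/h_e$. In particular $K'_{e_0}\varphi'_{e_0}=K_{e_0}\varphi_{e_0}$. Thus $\Psi_{K'}=\Psi_K$, which proves \eqref{eq_member}.

Finally, let $Q$ vanish on $V_S$ but not on $Z_S$. Put $K_{e_0}=L_0+tL_1$, and choose $L_0$, $L_1$ and all other $K_e$ generically. The form $\Psi_K$ is affine-linear in $t$, so $Q(\Psi_K)$ is a nonzero polynomial in $t$ of degree at most $\deg Q$. By \eqref{eq_member} it vanishes at the points
$$t_g=-\,\E\bigl(L_0h(g)\bigr)\big/\E\bigl(L_1h(g)\bigr).$$
These points are distinct, because the $h(g)$ are pairwise non-proportional and $\E L_0$, $\E L_1$ are generic linear forms on $\cB$. Hence $\deg Q\geq2^{s-1}$.
\end{proof}

\subsection{A linear section of $X_T$}
Let $T$ be a binary tree. A set $L$ of $s+1\geq3$ leaves spans a subtree of $T$ which is a subdivision of a binary tree $S$. We call $L$ \emph{sparse} if every edge of $S$ is subdivided at least once.

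\begin{prop}\label{prop_section}
Let $L$ be sparse. For each of F84, HKY85 and TN93 there is a linear subspace whose intersection with $X_T$ is, as a set, linearly isomorphic to $V_S$. Consequently $X_T$ is not the set of zeroes of polynomials of degree less than $2^{s-1}$.
\end{prop}

\begin{proof}
Let $X'$ be the variety obtained by allowing only the operators $\lambda_0\Pi_0+\lambda_1\Pi_1$, and let $X''$ be the variety of TN93. For all three models $X'\subseteq X_T\subseteq X''$. For HKY85 the first inclusion follows by letting $\alpha\to\infty$ in Example~\ref{ex_models}.

On each edge of $S$ choose one subdividing vertex, and choose one leaf in the branch of $T$ hanging from it. Call these leaves \emph{frozen}. Put $P_\ell=\Pi_0+\Pi_1$ for $\ell\in L$, $P_\ell=\Pi_1$ for frozen $\ell$, and $P_\ell=\Pi_0$ for all other leaves. Let $P$ be the projection on the space of multilinear forms which precomposes the argument at $\ell$ with $P_\ell$. Its image is identified with the space of multilinear forms on $\cB^{s+1}$ by inserting $\psi$ at the frozen leaves and $1$ at the other leaves outside $L$.

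Let $\Phi$ be a form of the model TN93. In the computation of $P\Phi$ all messages lie in $\cB$, so only the parameters $\lambda_{e,0}$ and $\lambda_{e,1}$ matter. Passing from $\Phi$ to $P\Phi$ just multiplies the operators of the leaf edges by the $P_\ell$. Hence $P(X'')\subseteq X'$. It follows that $X_T\cap\operatorname{im}P$ is the closure of the set of these forms $P\Phi$.

Direct the edges towards a leaf of $L$, which we call $0$; this is allowed since the $M_e$ are self-adjoint. A hanging branch without a frozen leaf sends a constant, and one with a frozen leaf sends a multiple of $\psi$. Therefore $P\Phi=\Psi_K$, where each edge of $S$ carries an operator $f\mapsto D(\psi\cdot D'f)$. Here $D$ and $D'$ are diagonal in the basis $1,\psi$, and they can be chosen arbitrarily and independently for all edges of $S$. By \eqref{eq_psi} the matrix of this operator is
$$\begin{pmatrix}0&\pi_R\pi_Y\,d_0d'_1\\ d_1d'_0&(\pi_Y-\pi_R)\,d_1d'_1\end{pmatrix}.$$
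Since $\pi_R\neq\pi_Y$, such matrices form a dense subset of $\cK$. Thus $X_T\cap\operatorname{im}P=V_S$.

If polynomials of degree less than $2^{s-1}$ cut out $X_T$, their restrictions to $\operatorname{im}P$ cut out $V_S$. By Proposition~\ref{prop_degree} these restrictions vanish on all of $Z_S$. This contradicts Lemma~\ref{lem_proper}.
\end{proof}

\subsection{Finding sparse sets of leaves}
For part (1) of Theorem~\ref{thm_lower}, put $s=n/3$. Take any binary tree $S$ with $s+1$ leaves and attach a new leaf in the middle of each edge. The resulting tree has $(s+1)+(2s-1)=n$ leaves, and the leaves of $S$ form a sparse set.

For part (2), root $T$ at a leaf $0$ adjacent to a cherry, and call the other $c-1$ cherries \emph{terminals}. Let $x$ be a vertex on a path from the root to a terminal, and let $\eta\in\{0,1\}$. Consider the sets of terminals at or below $x$ whose paths to the root merge only at vertices of depth congruent to $\eta$ modulo 2. Let $s_\eta(x)$ be the largest size of such a set.

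We claim that $s_0(x)s_1(x)$ is at least the number of terminals at or below $x$. At a terminal both factors are 1. If only one child of $x$ leads to terminals, the factors are those of this child. If both children $y$ and $y'$ do, and the depth of $x$ has parity $\eta$, then
\begin{align*}
s_\eta(x)\,s_{1-\eta}(x)&=\bigl(s_\eta(y)+s_\eta(y')\bigr)\max\bigl(s_{1-\eta}(y),s_{1-\eta}(y')\bigr)\\
&\geq s_0(y)s_1(y)+s_0(y')s_1(y').
\end{align*}
The claim follows by induction.

So there are $s\geq\sqrt{c-1}$ terminals whose paths to the root merge only at depths of one parity, and $s\geq 2$ since $c\geq3$. Let $L$ consist of the leaf $0$ and one leaf adjacent to each of these terminals. In the subtree spanned by $L$ no two vertices of degree 3 are adjacent, and every leaf is adjacent to a vertex of degree 2. Hence $L$ is sparse, and Proposition~\ref{prop_section} completes the proof of Theorem~\ref{thm_lower}.

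\begin{thebibliography}{99}

\bibitem{AR} E.~S. Allman and J.~A. Rhodes, Phylogenetic ideals and varieties for the general Markov model, \emph{Adv. in Appl. Math.} 40 (2008).

\bibitem{CGHKP} M.~Casanellas, J.~Garbett, R.~Homs, A.~Korchmaros and N.~Chakrabarty Paul, Computing phylogenetic invariants for time-reversible models: from TN93 to its submodels, arXiv:2505.20526.

\bibitem{CHT} M.~Casanellas, R.~Homs and A.~Torres, A novel algebraic approach to time-reversible evolutionary models, arXiv:2309.02276.

\bibitem{CS} M.~Casanellas and M.~Steel, Phylogenetic mixtures and linear invariants for equal input models, \emph{J. Math. Biol.} 74 (2017).

\bibitem{Ch} J.~T. Chang, Full reconstruction of Markov models on evolutionary trees: identifiability and consistency, \emph{Math. Biosci.} 137 (1996).

\bibitem{CH} J.~Cummings and B.~Hollering, Computing implicitizations of multi-graded polynomial maps, arXiv:2311.07678.

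\bibitem{DB} M.~Donten-Bury, Phylogenetic invariants for $\Z_3$ scheme-theoretically, arXiv:1405.4169.

\bibitem{DK} J.~Draisma and J.~Kuttler, On the ideals of equivariant tree models, \emph{Math. Ann.} 344 (2009).

\bibitem{ES} S.~N. Evans and T.~P. Speed, Invariants of some probability models used in phylogenetic inference, \emph{Ann. Statist.} 21 (1993).

\bibitem{MS} A.~McKenzie and M.~Steel, Distributions of cherries for two models of trees, \emph{Math. Biosci.} 164 (2000).

\bibitem{M13} M.~Micha\l{}ek, Constructive degree bounds for group-based models, arXiv:1207.0930.

\bibitem{M17} M.~Micha\l{}ek, Finite phylogenetic complexity of $\Z_p$ and invariants for $\Z_3$, arXiv:1508.04177.

\bibitem{MV17} M.~Micha\l{}ek and E.~Ventura, Finite phylogenetic complexity and combinatorics of tables, \emph{Algebra Number Theory} 11 (2017), 235--252.

\bibitem{MV19} M.~Micha\l{}ek and E.~Ventura, Phylogenetic complexity of the Kimura 3-parameter model, \emph{Adv. Math.} 343 (2019), arXiv:1704.02584.

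\bibitem{Ry} H.~J. Ryser, Combinatorial properties of matrices of zeros and ones, \emph{Canad. J. Math.} 9 (1957).

\bibitem{St} B.~Sturmfels, \emph{Gr\"obner bases and convex polytopes}, Univ. Lecture Ser. 8, Amer. Math. Soc., 1996.

\bibitem{SS} B.~Sturmfels and S.~Sullivant, Toric ideals of phylogenetic invariants, \emph{J. Comput. Biol.} 12 (2005), arXiv:q-bio/0402015.

\end{thebibliography}

\end{document}
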